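\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\title[Surfaces dominated by a product of curves]{Numerical properties of
surfaces dominated by a product of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dr}{\dashrightarrow}
\newcommand{\Aut}{\operatorname{Aut}}

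\begin{document}

\begin{abstract}
Let $X$ be a minimal surface of general type dominated by a product of two
curves. We prove that if $K_X^2>\frac{48}{7}\chi(\mO_X)$, then $X$ is
birational to the quotient of a product of curves by a finite group, and every
dominant map from a product of curves to $X$ factors through this quotient.
This follows from the inequality $K_X^2\le\frac{24d}{4d-1}\chi(\mO_X)$, where
$2d$ is the number of directions of isotrivial families of curves at a general
point of $X$. In the larger range $K_X^2>6\chi(\mO_X)$ we bound the genera of
the dominating curves, and deduce that being dominated by a product is a
Zariski closed condition. Examples show that $\frac{48}{7}$ cannot be replaced
by any constant smaller than $6$.
\end{abstract}

\maketitle

\section{Introduction}

A fibration of a surface is \emph{isotrivial} if its smooth fibres have
constant moduli. Such a surface is birational to a quotient
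$(C_1\times C_2)/G$, so questions about it become questions about finite groups
acting on curves. This is why these surfaces have been so useful in the
construction and classification of surfaces of general type, see \cite{Se96},
\cite{Ca00}, \cite{BCGP}, \cite{Pol10}.

One can ask, more generally, that a surface $X$ be \emph{covered} by a family of
curves whose normalizations have constant moduli. The curves may now be
singular, the family may have base points, and many of its members may pass
through a general point. Equivalently, there is a dominant rational map
\[
f\colon C_1\times C_2\dr X .
\]
We call $f$ a \emph{domination} and say that $X$ is \emph{dominated by a product
of curves}. Grothendieck asked whether every variety is dominated by a product
of curves, and Serre found a surface which is not \cite{GS01}. Deligne
\cite{De72} and Schoen \cite{Sch96} gave Hodge-theoretic obstructions; for
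instance, a very general surface of degree at least $5$ in $\PP^3$ admits no
domination. Schreieder settled the case of theta divisors \cite{Schr16}.
Dominations by products of very general curves are studied in \cite{BP12} and
\cite{LP14}, and isotrivial families of smooth curves in \cite{CG26}. The
difficulty in the general case is that $f$ need not be Galois, and that neither
its degree nor the genera of the curves are given in advance.

On the numerical side, Serrano proved that isotrivially fibred surfaces satisfy
$K^2\le 8\chi$ \cite{Se96}, and Tan described the case of equality
\cite{Tan96}. Polizzi showed that a non-ruled, relatively minimal isotrivial
fibration over a curve of positive genus is either a free quotient of a product
or satisfies $K^2\le8\chi-2$ \cite{Pol10}. The bound $K^2\le 8\chi$ holds in
fact for all minimal surfaces of general type dominated by a product of curves.
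This is a consequence of Miyaoka's theorem that the cotangent bundle is almost
everywhere ample when $K^2>8\chi$ \cite{Mi83}.

The purpose of this paper is to show that Serrano's inequality is the first of
a sequence of inequalities, and that the second one determines all dominations
in a whole sector of the geography of surfaces. Each domination defines two
multivalued fields of tangent directions on $X$. We shall see that the total
number of directions obtained from all dominations is even or infinite, and we
denote it by $2d(X)$ (Definition \ref{def-d}). Thus $d(X)\ge1$ if and only if
$X$ is dominated by a product of curves.

\begin{teoA}[see Theorems \ref{main-ineq} and \ref{main-finite}]
Let $X$ be a minimal surface of general type and $d\ge 1$ an integer. If
$d(X)\ge d$, then
\begin{equation}\label{intro-ineq}
K_X^2\le\frac{24\,d}{4d-1}\,\chi(\mO_X).
\end{equation}
If $K_X^2>6\chi(\mO_X)$, there are finitely many dominations
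\[
h_j\colon D_{1,j}\times D_{2,j}\longrightarrow (D_{1,j}\times D_{2,j})/\Gamma_j
\dr X ,
\]
with $\Gamma_j$ a finite group and the second map of degree $d_j$, such that
\begin{itemize}
\item[$(i)$] up to exchanging the factors, every domination of $X$ is a product
of two maps of curves followed by one of the $h_j$;
\item[$(ii)$] $\displaystyle\sum_j d_j=d(X)\le
\frac{K_X^2}{4\,(K_X^2-6\chi(\mO_X))}$;
\item[$(iii)$] $g(D_{i,j})\le 1+21\,d_j(2d_j+1)^2K_X^2$.
\end{itemize}
\end{teoA}

The constant $6$ is optimal. Indeed $d(X)=\infty$ for all Fermat surfaces of
degree at least $5$, and their ratios $K^2/\chi$ tend to $6$. Theorem A implies
that, when $K^2>6\chi$, the surfaces dominated by a product of curves form a
Zariski closed subset of the moduli space, rather than a countable union of
subvarieties (Corollary \ref{closed}).

For $d=1$ the coefficient in \eqref{intro-ineq} is $8$, and for $d=2$ it is
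$\frac{48}{7}$. This leads to our main result.

\begin{teoB}[see Theorem \ref{main-quot}]
Let $X$ be a minimal surface of general type with
\[
K_X^2>\tfrac{48}{7}\,\chi(\mO_X).
\]
Then $X$ is dominated by a product of curves if and only if it is birational to
$(D_1\times D_2)/\Gamma$, for some curves $D_1$, $D_2$ and some finite group
$\Gamma\subset\Aut(D_1\times D_2)$. These can be chosen so that, up to exchanging
the factors, every domination of $X$ is a product of two maps of curves followed
by the quotient map.
\end{teoB}

No assumption is made on the irregularity, the Picard number or the moduli of
$X$. Since $\frac{48}{7}<7$, the theorem applies for instance to all minimal
surfaces of general type with $p_g=q$ and $K^2\ge7$. Its conclusion fails for a
surface with $K^2=6\chi$ (Proposition \ref{ex-theta}). So the optimal constant
lies between $6$ and $\frac{48}{7}$; we have not been able to determine it.

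The same inequality applies to foliations whose leaves are not algebraic.
Combined with the classification of foliations by McQuillan and Brunella, it
gives the following uniformization theorem.

\begin{teoC}[see Theorem \ref{main-bidisk}]
Let $X$ be a minimal surface of general type with
$K_X^2>\frac{48}{7}\chi(\mO_X)$. Assume that $X$ is dominated by a smooth
projective surface carrying a foliation whose canonical bundle is not big, for
instance by a Hilbert modular surface. Then $X$ is birational to the quotient of
the bidisk by a lattice.
\end{teoC}

The paper is organized as follows.

Section \ref{sec:prel} introduces webs, that is, surfaces in the projectivized
tangent bundle of $X$. Their use goes back to Bogomolov \cite{Bo77}, whose
symmetric differentials already imply that $d(X)$ is finite when $K^2>6\chi$.
That a foliation with non-big canonical bundle forces negatively twisted jet
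differentials to vanish along it was observed by Diverio and Rousseau
\cite{DR13}.

In Section \ref{sec:webs} we show that the directions coming from dominations
are canonically matched in pairs, and we construct the maps $h_j$.

Section \ref{sec:ineq} contains the main new step. We use the Hodge index
theorem to prove that a rank two bundle with nef and big determinant, and with
$k\ge 2$ quotient line bundles which are not big, satisfies
$c_2\ge(1-\frac1k)c_1^2$. The argument requires no information on singular
fibres, base points or ramification.

Theorems A, B and C are proved in Section \ref{sec:main}, and the two examples
mentioned above are described in Appendix A.

\bigskip
\noindent\textbf{Notations and conventions.} We work over $\CC$. Throughout, $X$
is a smooth minimal surface of general type, so $K_X$ is nef and big, and
$c_2(X)=12\chi(\mO_X)-K_X^2$. The factors of a product of curves are smooth,
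projective and connected. If the product dominates $X$, both have genus at least
$2$, and each automorphism of the product preserves or exchanges the two
factors. A surface is \emph{isogenous to a product} if it has a finite \'etale
cover which is a product of curves. The upper half-plane is denoted by $\HH$.
Lattices in $\Aut(\HH^2)$ may have torsion and need not be cocompact.

\section{Preliminaries}\label{sec:prel}

\subsection{Isotrivial fibrations}
We shall use the theorem of de Franchis and Severi: a given curve dominates only
finitely many curves of genus at least $2$ up to isomorphism, and has only
finitely many non-constant maps to each of them. We also need the following
description, for which we refer to \cite[Section 2]{Se96}.

\begin{proposition}\label{standard}
Let $S\to B$ be an isotrivial fibration with general fibre $D_1$ of genus at
least $2$. There are a curve $D_2$ and a finite group $G$, acting faithfully on
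$D_1$ and on $D_2$, such that $B=D_2/G$ and $S$ is birational over $B$ to the
quotient $T=(D_1\times D_2)/G$ by the diagonal action.
\end{proposition}

The action is free outside a finite set. Hence $T$ has quotient singularities
and
\begin{equation}\label{KT}
K_T^2=\frac{8\,(g(D_1)-1)(g(D_2)-1)}{|G|}.
\end{equation}

\subsection{Foliations}
Our reference is \cite{Br15}. The canonical bundle $K_\mF$ of a foliation $\mF$
on a smooth surface is the dual of its tangent line bundle $T_\mF$. After
finitely many blow-ups, every foliation has reduced singularities. Further
blow-ups preserve this property, and their exceptional curves are invariant. A
foliation is \emph{of general type} if its canonical bundle is big on one, hence
on every, smooth projective model with reduced singularities.

Let $\Lambda\subset\mathrm{PSL}_2(\mathbb R)^2$ be an irreducible lattice and $Z$
the Baily--Borel compactification of $\HH^2/\Lambda$. The factors of $\HH^2$
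induce two \emph{Hilbert modular foliations} on $Z$. Their leaves are dense and
they are not of general type. On the minimal resolution of $Z$ they have reduced
singularities, and the exceptional curves are invariant.

The next result is needed only for Theorem C.

\begin{theorem}[{\cite{McQ08}, \cite{Br03}, \cite[Chapter 9]{Br15}}]
\label{classif}
A foliation which is not of general type, on a surface of general type, is
birational to an isotrivial fibration of genus at least $2$ or to a Hilbert
modular foliation.
\end{theorem}

Indeed, the other foliations in the classification live on surfaces which have a
rational or elliptic pencil, or which are dominated by a surface with a non-zero
vector field.

\subsection{Webs}
Let $\pi\colon\PP\to X$ be the $\PP^1$-bundle of tangent lines to $X$, or
equivalently of rank one quotients of $\Omega^1_X$. Let $\zeta$ be the
tautological quotient line bundle of $\pi^*\Omega^1_X$. For every divisor $A$ on
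$X$ we have
\begin{equation}\label{P}
K_\PP=-2\zeta+2\pi^*K_X,\qquad \zeta^2\cdot\pi^*A=K_X\cdot A .
\end{equation}

\begin{definition}
A \emph{web} on $X$ is an irreducible surface $W\subset\PP$ with $\pi(W)=X$. Its
\emph{degree} is the degree of $W\to X$. We say that $W$ is \emph{special} if
$\zeta|_W$ is not big.
\end{definition}

A general point $w\in W$ is a line in $T_{\pi(w)}X=T_wW$, so $W$ carries a
tautological foliation $\mF_W$. We say that the web $W$ is of general type if
$\mF_W$ is.

Let $\mF$ be a foliation on a smooth projective surface $V$, and let
$f\colon V\dr X$ be dominant. The \emph{Gauss map} $\gamma\colon V\dr\PP$ sends a
general point $v$ to the line $df(T_{\mF,v})$. The closure of its image is a web
$W$, and $\mF$ is the pull-back of $\mF_W$.

\begin{lemma}\label{special}
If $K_\mF$ is not big, then the web $W$ is special and is not of general type.
In particular, every web which is not of general type is special.
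\end{lemma}

\begin{proof}
The map $\gamma$ is defined on the complement $U$ of a finite set. On $U$, the
non-zero composition $f^*\Omega^1_X\to\Omega^1_V\to K_\mF$ factors through the
quotient $\gamma^*\zeta$. Sections of $mK_\mF$ on $U$ extend to $V$, hence
$h^0(W,m\zeta)\le h^0(V,mK_\mF)$ for all $m\ge0$. So $W$ is special.

Let $(S,\mG)$ be a model of $(W,\mF_W)$ with reduced singularities. After blowing
up $S$, we may assume that $\gamma\colon V\dr S$ contracts no curve. Then, outside
a finite set, $\gamma$ is defined and avoids the singular points of $\mG$, so its
differential gives a non-zero map $T_\mF\to\gamma^*T_\mG$. As before,
$h^0(S,mK_\mG)\le h^0(V,mK_\mF)$, and $K_\mG$ is not big.

For the last assertion, take for $(V,\mF)$ a reduced model of $(W,\mF_W)$.
\end{proof}

\section{Isotrivial webs}\label{sec:webs}

Given a domination $f\colon C_1\times C_2\dr X$, we denote by $\gamma_1(f)$ and
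$\gamma_2(f)$ the Gauss maps of the foliations with leaves $C_1\times\{y\}$ and
$\{x\}\times C_2$, respectively.

\begin{definition}
A web $W$ is \emph{isotrivial} if it is the closure of the image of
$\gamma_1(f)$ for some domination $f$. We then say that $f$ \emph{belongs} to $W$.
\end{definition}

The canonical bundle of the first foliation is the pull-back of $K_{C_1}$, which
is not big. By Lemma \ref{special}, isotrivial webs are special.

\begin{proposition}\label{universal}
Let $W$ be an isotrivial web. There are a domination $h\colon D_1\times D_2\dr X$
and a finite group $G$, acting faithfully on $D_1$ and on $D_2$, such that
\begin{itemize}
\item[$(i)$] $\gamma_1(h)$ induces a birational map $T=(D_1\times D_2)/G\dr W$;
\item[$(ii)$] every domination $f\colon C_1\times C_2\dr X$ belonging to $W$ is of
the form $h\circ(a\times b)$, with finite morphisms $a\colon C_1\to D_1$ and
$b\colon C_2\to D_2$.
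\end{itemize}
\end{proposition}

\begin{proof}
Choose a domination $f$ belonging to $W$. The images of the curves
$C_1\times\{y\}$ are invariant under $\mF_W$ and cover a dense subset of $W$. At
most one irreducible invariant curve passes through a regular point of a
foliation. So these curves are the general fibres of a fibration $S\to B$, where
$S$ is a smooth model of $W$. They have genus at least $2$, since $S$ is of general
type, and they are dominated by $C_1$. By the theorem of de Franchis and Severi
the fibration is isotrivial. Take $D_1$, $D_2$ and $G$ as in Proposition
\ref{standard}, and let $h$ be the composition $D_1\times D_2\to T\dr W\to X$. The
pull-back of $\mF_W$ has leaves $D_1\times\{y\}$, which gives $(i)$.

Now let $f$ be any domination belonging to $W$. The map
$\gamma_1(f)\colon C_1\times C_2\dr T$ sends the general curve $C_1\times\{y\}$
onto a fibre of $T\to B$, so it induces a finite morphism $C_2\to B$. Let $C_2'$ be
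the normalization of an irreducible component of $C_2\times_BD_2$, and let
$b\colon C_2'\to D_2$ be the projection. The cover $C_2'\to C_2$ is Galois, and its
group is a subgroup $G'\subset G$. Since $T\times_BD_2$ is $G$-equivariantly
birational to $D_1\times D_2$, base change gives a dominant $G'$-equivariant map
\[
C_1\times C_2'\dr D_1\times D_2,\qquad (x,y)\longmapsto (a_y(x),\,b(y)),
\]
where $G'$ acts trivially on $C_1$. There are only finitely many non-constant maps
$C_1\to D_1$, so $a_y=a$ does not depend on $y$. Equivariance now says that
$g\circ a=a$ for all $g\in G'$. As $G$ acts faithfully on $D_1$, the group $G'$ is
trivial. Hence $C_2'=C_2$, and $(ii)$ follows.
\end{proof}

Part $(ii)$ shows that the first direction of a domination determines the second.
Let $W'$ be the closure of the image of $\gamma_2(h)$. Exchanging the factors, we
see that $W'$ is an isotrivial web; we call it the \emph{conjugate} of $W$.

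\begin{proposition}\label{pairing}
The conjugate of $W'$ is $W$, and there is a birational map $\tau\colon W\dr W'$
over $X$ with $\gamma_2(h)=\tau\circ\gamma_1(h)$. The degree of $W\cup W'$ over $X$
is an even number $2d$. Moreover, there is a finite group
$\Gamma\subset\Aut(D_1\times D_2)$, containing $G$ with index at most $2$, such that
$h$ factors through a map
\[
(D_1\times D_2)/\Gamma\dr X
\]
of degree $d$.
\end{proposition}

\begin{proof}
The map $\gamma_2(h)$ is $G$-invariant, so it defines a dominant map
$\tau\colon W\dr W'$ over $X$. By Proposition \ref{universal} $(ii)$, we have
$\gamma_2(f)=\tau\circ\gamma_1(f)$ for \emph{every} $f$ belonging to $W$. Let
$\tau'$ be the analogous map for $W'$. The domination $h^t(y,x):=h(x,y)$ belongs to
$W'$, hence $\gamma_1(h)=\tau'\circ\gamma_2(h)$. So $\tau'\circ\tau$ is the
identity, which proves the first assertion.

If $W'\ne W$, we take $d=\deg W=\deg W'$ and $\Gamma=G$.

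If $W'=W$, then $\tau$ is a birational involution of $W$ over $X$. It is not the
identity, because $dh$ is invertible at a general point. So $\deg W=2d$, where $d$
is the degree of $W/\tau$ over $X$. Now $h^t$ belongs to $W$, and Proposition
\ref{universal} $(ii)$ gives $a\colon D_2\to D_1$ and $b\colon D_1\to D_2$ such that
\[
h\circ\sigma=h,\qquad\text{where }\ \sigma(x,y)=(a(y),b(x)).
\]
Comparing degrees, we see that $\sigma$ is an automorphism. It exchanges the two
foliations, so $\gamma_1(h)\circ\sigma=\gamma_2(h)=\tau\circ\gamma_1(h)$. Therefore
the $2|G|$ elements of $\Gamma:=G\cup\sigma G$ are deck transformations of the map
$D_1\times D_2\dr W/\tau$, which has degree $2|G|$. This map is thus Galois with
group $\Gamma$.
\end{proof}

\begin{definition}\label{def-d}
We set
\[
d(X):=\frac12\sum_{W\text{ isotrivial}}\deg W\ \in\ \{0,1,2,\dots,\infty\}.
\]
Equivalently, $d(X)$ is the sum of the integers $d$ of Proposition \ref{pairing},
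taken over all sets $\{W,W'\}$ of conjugate isotrivial webs.
\end{definition}

\section{The number of special directions}\label{sec:ineq}

Two quotients of a vector bundle are considered distinct if their kernels are.

\begin{proposition}\label{key}
Let $E$ be a rank two vector bundle on a smooth projective surface $Y$, such that
$H=c_1(E)$ is nef and big. Assume that $E$ has $k\ge2$ distinct quotient line
bundles $M_1,\dots,M_k$, none of which is big. Then
\begin{equation}\label{key-ineq}
c_2(E)\ge\Big(1-\frac1k\Big)H^2 .
\end{equation}
If $k=2$ and equality holds, then $E\to M_1\oplus M_2$ is an isomorphism.
\end{proposition}

\begin{proof}
Divide all intersection numbers, including $c_2(E)$, by $H^2$, so that $H^2=1$. Set
\[
c=c_2(E),\qquad x_i=H\cdot M_i,\qquad \varepsilon_i=-M_i^2 .
\]
The kernel of $E\to M_i$ has class $H-M_i$, hence
\begin{equation}\label{c2}
c=x_i+\varepsilon_i\qquad\text{for all } i.
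\end{equation}
For $i\ne j$, the determinant of $E\to M_i\oplus M_j$ vanishes on an effective
divisor
\begin{equation}\label{Tij}
T_{ij}\sim M_i+M_j-H .
\end{equation}

\emph{Step 1. Preliminary bounds.} Intersecting \eqref{Tij} with $H$ gives
$x_i+x_j\ge1$. If $x_i>0$ then $\varepsilon_i\ge0$, since otherwise $M_i$ would be
big by Riemann--Roch. Some $x_i$ is at least $\frac12$, so $c\ge\frac12$ by
\eqref{c2}. It follows that $x_i\le c$ for all $i$, whatever the sign of $x_i$. If
$c\ge1$ there is nothing to prove, so we assume $c<1$. Then $x_j\ge1-c>0$ for all
$j$, and therefore
\begin{equation}\label{range}
\tfrac12\le c<1,\qquad 0\le\varepsilon_i<1 .
\end{equation}

The big cone is the interior of the dual of the nef cone. So for each $i$ there is
a non-zero nef real class $F_i$ with
\[
M_i\cdot F_i\le0 .
\]
By the Hodge index theorem $H\cdot F_i>0$, and we normalize so that $H\cdot F_i=1$.
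We write $\bar M$, $\bar F$, $\bar x$, $\bar\varepsilon$ for the averages of $M_i$,
$F_i$, $x_i$, $\varepsilon_i$ over $i=1,\dots,k$. We are going to show that
\[
1-\frac1k\ \le\ \bar M\cdot\bar F\ \le\ c .
\]

\emph{Step 2. The lower bound.} Intersecting \eqref{Tij} with $F_i$ gives
$M_j\cdot F_i\ge1-M_i\cdot F_i$ for $j\ne i$. Summing over $j$, we obtain
\[
k\,\bar M\cdot F_i\ \ge\ (k-1)-(k-2)\,M_i\cdot F_i\ \ge\ k-1 .
\]
Averaging over $i$ gives $\bar M\cdot\bar F\ge1-\frac1k$.

\emph{Step 3. The upper bound.} By the Hodge index theorem, the symmetric form
\[
\langle A,B\rangle:=(H\cdot A)(H\cdot B)-A\cdot B
\]
is positive semidefinite. Let $\|\cdot\|$ be the associated seminorm. Using
\eqref{c2}, \eqref{range} and $F_i^2\ge0$, we find
\begin{equation}\label{norm}
\|M_i-cF_i\|^2=(x_i-c)^2-M_i^2+2c\,M_i\cdot F_i-c^2F_i^2
\ \le\ \varepsilon_i^2+\varepsilon_i\ \le\ 4c\,\varepsilon_i .
\end{equation}
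Since $-4\langle A,B\rangle\le\|A-B\|^2$ and $\|\cdot\|^2$ is convex, it follows that
\[
4c\,(\bar M\cdot\bar F-\bar x)=-4\langle\bar M,c\bar F\rangle
\ \le\ \|\bar M-c\bar F\|^2\ \le\ \frac1k\sum_{i=1}^k\|M_i-cF_i\|^2
\ \le\ 4c\,\bar\varepsilon .
\]
Hence $\bar M\cdot\bar F\le\bar x+\bar\varepsilon=c$, and \eqref{key-ineq} is proved.

\emph{Step 4. The case of equality.} Let $k=2$ and $c=\frac12$. By Step 1 we have
$x_1=x_2=\frac12$ and $\varepsilon_1=\varepsilon_2=0$. The class $M_i-\frac12F_i$ is
orthogonal to $H$, and has square zero by \eqref{norm}. So it is numerically
trivial, and $M_i$ is nef. Now
\[
H\cdot T_{12}=0,\qquad T_{12}^2=T_{12}\cdot(M_1+M_2)\ge0 .
\]
By the Hodge index theorem the effective divisor $T_{12}$ is numerically trivial,
hence zero.
\end{proof}

\begin{corollary}\label{count}
Let $W_1,\dots,W_r$ be distinct special webs on $X$, and assume that
$k:=\sum\deg W_j\ge2$. Then
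\[
c_2(X)\ge\Big(1-\frac1k\Big)K_X^2,\qquad\text{that is,}\qquad
K_X^2\le\frac{12\,k}{2k-1}\,\chi(\mO_X).
\]
If $k=2$ and equality holds, then the universal cover of $X$ is $\HH^2$, and the
given webs define the directions of its two factors.
\end{corollary}

\begin{proof}
Let $L$ be a finite Galois extension of $\CC(X)$ containing all the fields
$\CC(W_j)$, and let $Y$ be a smooth projective model of $L$. The $k$ embeddings of
these fields in $L$ over $\CC(X)$ define $k$ distinct rational maps
$\gamma_i\colon Y\dr\PP$ over $X$. After blowing up $Y$, they are morphisms. Let
$p\colon Y\to X$ be the projection and $E=p^*\Omega_X^1$. The line bundles
$M_i=\gamma_i^*\zeta$ are distinct quotients of $E$. None of them is big, because
$\gamma_i$ is generically finite onto a special web. The inequality now follows
from Proposition \ref{key}, after dividing by $\deg p$.

Assume that $k=2$ and that equality holds. Then $\gamma_1(y)\ne\gamma_2(y)$ for all
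$y\in Y$. The divisor $\sum W_j$ is defined by a section $\omega$ of
$S^2\Omega_X^1\otimes\mathcal L$, for some line bundle $\mathcal L$, and $\omega$ has
only finitely many zeros. At every other point of $X$, the binary quadratic form
$\omega$ has two distinct roots. Its discriminant is then a section of a line bundle
with finitely many zeros, so it vanishes nowhere. Thus $\sum W_j\to X$ is \'etale,
and on each connected component of this cover the two directions split the tangent
bundle.

By Beauville's theorem \cite{Be00}, a splitting of the tangent bundle of a projective
surface comes from a decomposition of its universal cover as a product of two Riemann
surfaces. Since $X$ is of general type, both are isomorphic to $\HH$.
\end{proof}

\section{Surfaces dominated by a product of curves}\label{sec:main}

\subsection{The inequality and the structure theorem}

\begin{theorem}\label{main-ineq}
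Let $d\ge1$ be an integer. If $d(X)\ge d$, then
\[
K_X^2\le\frac{24\,d}{4d-1}\,\chi(\mO_X).
\]
In particular, $d(X)=\infty$ implies $K_X^2\le6\chi(\mO_X)$. If $d(X)\ge1$, then
$K_X^2=8\chi(\mO_X)$ holds if and only if $X$ is isogenous to a product.
\end{theorem}

\begin{proof}
Apply Corollary \ref{count} to a finite set of isotrivial webs of total degree
$k\ge2d$. The inequality follows, because $12k/(2k-1)$ decreases with $k$.

Assume that $d(X)\ge1$ and $K_X^2=8\chi(\mO_X)$. Then $d(X)=1$, and Corollary
\ref{count} gives $X=\HH^2/\Lambda$, where the images of the two factors are algebraic
curves. In particular they are not dense, so $\Lambda$ is reducible. A subgroup of
finite index in $\Lambda$ is therefore a product of two surface groups, and $X$ is
isogenous to a product. The converse is clear.
\end{proof}

\begin{remark}
A minimal surface of general type which is dominated by a product, but is not
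isogenous to one, thus satisfies $K^2\le8\chi-1$. Unlike in \cite{Pol10}, this cannot
be improved to $8\chi-2$. Cancian and Frapporti \cite{CF18} have constructed a minimal
surface $(C\times C)/\Gamma$ with $K^2=7$ and $p_g=q=2$.
\end{remark}

\begin{theorem}\label{main-quot}
Assume that $K_X^2>\frac{48}{7}\chi(\mO_X)$ and that $X$ is dominated by a product of
curves. Then $X$ is birational to a quotient $(D_1\times D_2)/\Gamma$ with the following
property: up to exchanging the factors, every domination of $X$ is a composition
\[
C_1\times C_2\xrightarrow{\ a\times b\ }D_1\times D_2\longrightarrow
(D_1\times D_2)/\Gamma\dr X .
\]
\end{theorem}

\begin{proof}
Theorem \ref{main-ineq} excludes $d(X)\ge2$, so $d(X)=1$. Hence there is exactly one
set $\{W,W'\}$ of conjugate isotrivial webs, and the map
$(D_1\times D_2)/\Gamma\dr X$ of Proposition \ref{pairing} has degree $1$. Every
domination belongs to $W$ or to $W'$. In the second case, it belongs to $W$ once its
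factors are exchanged. We conclude by Proposition \ref{universal} $(ii)$.
\end{proof}

\subsection{Effective bounds}

\begin{theorem}\label{main-finite}
Assume that $K_X^2>6\chi(\mO_X)$. Then
\begin{equation}\label{d-bound}
d(X)\le\frac{K_X^2}{4\,(K_X^2-6\chi(\mO_X))},
\end{equation}
so $X$ has finitely many isotrivial webs. For each of them, the curves $D_i$ and the
integer $d$ of Propositions \ref{universal} and \ref{pairing} satisfy
\begin{equation}\label{g-bound}
g(D_i)\le1+21\,d(2d+1)^2K_X^2 .
\end{equation}
\end{theorem}

\begin{proof}
Inequality \eqref{d-bound} is a restatement of Theorem \ref{main-ineq}.

Let $W$ be an isotrivial web, of degree $w\le2d$, and let $T=(D_1\times D_2)/G$. Choose
a resolution $\lambda\colon S\to T$ such that the birational maps $\gamma\colon S\dr W$
and $\gamma'=\tau\circ\gamma\colon S\dr W'$ are morphisms. Let $p\colon S\to X$ be the
projection, and set
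\[
H=p^*K_X,\qquad M=\gamma^*\zeta,\qquad M'=\gamma'^*\zeta .
\]
Then $H^2=wK_X^2$. If $H\cdot M>0$ then $M^2\le0$, because $M$ is not big, and so
$H\cdot M=w\,c_2(X)+M^2\le w\,c_2(X)$. Our assumption means that $c_2(X)<K_X^2$.
Arguing in the same way for $M'$, we obtain in all cases
\begin{equation}\label{HM}
H\cdot M\le wK_X^2,\qquad H\cdot M'\le wK_X^2 .
\end{equation}

We first bound $K_S\cdot H$. Write $W\sim w\zeta-\pi^*A$, so that
$H\cdot M=wK_X^2-K_X\cdot A$ by \eqref{P}. By adjunction, $\gamma^*(K_\PP+W)-K_S$ is the
sum of an effective divisor, coming from the conductor, and of a $\gamma$-exceptional
divisor. The class $H$ is nef and is a pull-back from $W$. Hence \eqref{P} and
\eqref{HM} give
\begin{equation}\label{KSH}
K_S\cdot H\le(K_\PP+W)\cdot W\cdot\pi^*K_X=2(w-1)\,H\cdot M-w(w-2)K_X^2\le w^2K_X^2 .
\end{equation}

Next, let $\Delta$ be the reduced exceptional divisor of $\lambda$, and let $\Delta_0$ be
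a component of $\Delta$ which is not contracted by $p$. It lies in a fibre of both
fibrations $S\to D_i/G$, so it is invariant under both foliations. Therefore $\gamma$
and $\gamma'$ both send a general point of $\Delta_0$ to the tangent line of
$p(\Delta_0)$. This means that $\Delta_0$ is contained in the degeneracy divisor of
$p^*\Omega^1_X\to M\oplus M'$. Consequently
\begin{equation}\label{EH}
\Delta\cdot H\le(M+M'-H)\cdot H\le wK_X^2 .
\end{equation}

Quotient singularities are log terminal, so $\lambda^*K_T\le K_S+\Delta$. Since $K_T$ is
ample, \eqref{KSH} and \eqref{EH} give $0\le\lambda^*K_T\cdot H\le w(w+1)K_X^2$. By the
Hodge index theorem,
\[
K_T^2\le w(w+1)^2K_X^2\le2d(2d+1)^2K_X^2 .
\]
Finally, \eqref{KT} and Hurwitz's bound $|G|\le84(g(D_j)-1)$ imply
$g(D_i)-1\le\frac{21}{2}K_T^2$. This proves \eqref{g-bound}.
\end{proof}

Taking one domination $h_j$ for each set of conjugate isotrivial webs, we obtain
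Theorem A.

\begin{corollary}\label{closed}
In the moduli space of surfaces of general type with given invariants $K^2>6\chi$, the
surfaces dominated by a product of curves form a Zariski closed subset.
\end{corollary}

\begin{proof}
The moduli space is the geometric quotient of the scheme $\mathcal H$ of $5$-canonically
embedded canonical models in $\PP^N$, so it suffices to work in $\mathcal H$. A
domination $D_1\times D_2\dr X$ is given by $N+1$ sections of $5K_{D_1\times D_2}$. By
Theorem \ref{main-finite} we need only consider curves of bounded genus. So the curves
and the sections are parametrized by a scheme of finite type. The condition that the
associated map dominate the surface $[X]\in\mathcal H$ is constructible. By Chevalley's
theorem, our locus in $\mathcal H$ is constructible.

Let $X_0$ be in its closure. We can then find a family $\mathcal X\to B$ over a smooth
curve, with fibre $X_0$ over a point $0$, two families of curves $\mathcal D_i\to B$, and
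a dominant rational map $\mathcal D_1\times_B\mathcal D_2\dr\mathcal X$ over $B$. After a
base change, we may assume that the $\mathcal D_i$ are semistable with smooth total
space. The threefold $\mathcal D_1\times_B\mathcal D_2$ then has only ordinary double
points. Blow them up, and resolve the map by blowing up points and smooth curves. All
exceptional divisors are ruled, so every component of the new fibre over $0$ is
birational to a product of curves. One of these components dominates $X_0$.
\end{proof}

\subsection{Quotients of the bidisk}

\begin{theorem}\label{main-bidisk}
Assume that $K_X^2>\frac{48}{7}\chi(\mO_X)$, and that $X$ is dominated by a smooth
projective surface carrying a foliation whose canonical bundle is not big. Then $X$ is
birational to $\HH^2/\Lambda$ for some lattice $\Lambda\subset\Aut(\HH^2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{special}, $X$ has a web which is not of general type, and all such webs
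are special. By Corollary \ref{count}, their total degree is at most $3$. Let $W$ be one
of minimal degree.

If $\mF_W$ is birational to an isotrivial fibration, then $X$ is dominated by a product
of curves. By Theorem \ref{main-quot} it is birational to $(D_1\times D_2)/\Gamma$, which
is a quotient of $\HH^2$ by a lattice.

By Theorem \ref{classif}, we may therefore identify $W$ birationally with the
Baily--Borel compactification $Z$ of $\HH^2/\Lambda_0$, where
$\Lambda_0\subset\mathrm{PSL}_2(\mathbb R)^2$ is an irreducible lattice, in such a way
that $\mF_W$ is one of the two Hilbert modular foliations. If $\deg W=1$ we are done.
Otherwise $\deg W$ is $2$ or $3$, and $W$ is the only web which is not of general type.
By Lemma \ref{special}, the Gauss map of the other Hilbert modular foliation is then a
dominant map $\tau\colon W\dr W$ over $X$. It is birational, it is not the identity, and
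it sends the second foliation to the first. As $\deg W$ is prime, $X$ is birational to
$W/\langle\tau\rangle$. It remains to lift $\tau$ to $\HH^2$.

Every exceptional curve over $Z$ is invariant under both foliations. So a curve in $Z$
contracted by $\tau$ or by $\tau^{-1}$ would be invariant under one of them. This is
impossible, since the leaves are dense. By Zariski's main theorem, $\tau$ is an
automorphism of the normal surface $Z$.

A non-trivial element of $\Lambda_0$ acts non-trivially on both factors. Hence the points
of $\HH^2$ with non-trivial stabilizer form a discrete set $\Sigma$, and their images in
$Z$ are singular, as are the cusps. The universal cover of the smooth locus of $Z$ is thus
$\HH^2\setminus\Sigma$. The lifts of the powers of $\tau$ to this cover extend across
$\Sigma$ to automorphisms of $\HH^2$. They form a group $\Lambda$ containing $\Lambda_0$
with finite index, and $X$ is birational to $\HH^2/\Lambda$.
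\end{proof}

The examples of Appendix A leave the following question open.

\begin{problem}
Does $d(X)\ge2$ imply $K_X^2\le6\chi(\mO_X)$? A positive answer would extend Theorem
\ref{main-quot} to all surfaces with $K_X^2>6\chi(\mO_X)$.
\end{problem}

\appendix
\section{Examples near the line $K^2=6\chi$}

Both examples are derived from Lie's surfaces of double translation.

\subsection{Fermat surfaces}
The Fermat surface $X_n=\{x_0^n+\dots+x_3^n=0\}\subset\PP^3$ has $K^2=n(n-4)^2$ and
$\chi=1+\binom{n-1}{3}$. So $K^2/\chi$ tends to $6$ as $n\to\infty$. Dominations of the
kind used below appear in the work of Terasoma \cite{Te88}.

\begin{proposition}\label{ex-fermat}
We have $d(X_n)=\infty$ for all $n\ge5$.
\end{proposition}

\begin{proof}
Take distinct numbers $a_0,\dots,a_3$, and choose $c_i$ with
$c_i^2\prod_{j\ne i}(a_i-a_j)=1$. Let $C_a\subset\PP^3$ be the preimage, under the map
$(x_i)\mapsto(z_i)=(x_i^n)$, of the line parametrized by $z_i=c_i(t-a_i)$. It is a smooth
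complete intersection curve. By Lagrange interpolation, $Q\mapsto(c_i^2Q(a_i))$ is an
isomorphism from the space of polynomials of degree at most $2$ onto the subspace
$\sum z_i=0$. Applying this to $Q(s)=(t-s)(u-s)$, we see that
\[
C_a\times C_a\dr X_n,\qquad (x,y)\longmapsto(x_0y_0:\dots:x_3y_3)
\]
is well defined and dominant.

The image of a general curve $C_a\times\{y\}$ lies over a line in the plane $\sum z_i=0$.
The four lines $z_i=0$ cut it in points with the same cross-ratio as $a_0,\dots,a_3$. A
line is determined by a point and a direction, so different cross-ratios give different
isotrivial webs.
\end{proof}

\subsection{A surface which is not a quotient}

\begin{proposition}\label{ex-theta}
There is a surface $X$ with ample canonical bundle, $K_X^2=192$ and $\chi(\mO_X)=32$,
which is dominated by a product of curves but is not birational to a quotient of a
product of curves by a finite group.
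\end{proposition}

\begin{proof}
Let $C$ be a smooth plane quartic, $J$ its Jacobian and $\eta$ an even theta
characteristic, so that $h^0(\eta)=0$. The divisor
\[
\Theta=\{x+y-\eta\ :\ x,y\in C\}\subset J
\]
is smooth and symmetric, and does not contain $0$. It has $K^2=6$ and $\chi=1$. Its
preimage $\widetilde X$ under multiplication by $2$ is a connected \'etale cover of degree
$64$, and contains no $2$-torsion point. So $-1$ acts freely on $\widetilde X$, and
$X=\widetilde X/\{\pm1\}$ has the required invariants.

A finite \'etale cover of a product of curves is dominated by a product of \'etale covers
of the factors. Applying this to the pull-back of $\widetilde X\to\Theta$ to $C\times C$,
we see that $\widetilde X$ and $X$ are dominated by a product of curves.

Identify tangent directions in $J$ with points of the plane containing $C$. Consider a
general point $x+y-\eta$ of $\Theta$, and write $x+y+z+w\sim K_C$. The translates of $C$
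contained in $\Theta$ define at this point the pair of directions $\{x,y\}$. The
translates of $-C$ define the pair $\{z,w\}$. These two fields of pairs are distinct, and
$-1$ exchanges them.

Suppose that $X$ is birational to $(D_1\times D_2)/\Gamma$. The two factors then define a
field of unordered pairs of directions on an open subset of $X$. Its pull-back to
$\widetilde X$ is invariant under $-1$. Since $X$ contains no rational curves, the map
$D_1\times D_2\dr X$ is a morphism. After passing to \'etale covers of the factors, it
lifts to $\widetilde X$, and so gives a surjection from a product of curves onto $\Theta$.
A map from a product of curves to $J$ is a sum of maps from the factors, hence
$\Theta=A+B$ for two curves $A,B\subset J$.

By \cite[Theorem 1]{Schr16}, in any such decomposition $A$ is smooth, $(J,\Theta)$ is its
Jacobian, and $A$ and $B$ are translates of the same Abel--Jacobi curve. By Torelli's
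theorem, they are both translates of $C$ or both translates of $-C$. So our field on
$\widetilde X$ is the pull-back of one of the two fields described above. Neither is
invariant under $-1$, a contradiction.
\end{proof}

\end{document}
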